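\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\usepackage[letterpaper,margin=1.25in]{geometry}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tow}{\operatorname{tow}}
\newcommand{\heading}[1]{\vskip .3cm \noindent \textbf{#1} \hskip .4cm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{obs}{Observation}

\begin{document}

\title{The Information Needed for Consensus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how much a mediator must know in order to bring $n$ privately informed Bayesian players to agreement with one public signal. The players care about an issue with $k$ outcomes, and the mediator holds only a separate summary of each player's information. For every common prior, summaries of $(C/\eps)^{k-1}\log(n/\eps\delta)$ bits suffice for all players to agree within $\eps$ with probability $1-\delta$, however rich their information is. Summaries of $(c/\eps)^{k-1}$ bits are sometimes necessary. If the mediator can choose what to look up, adaptively and unobserved, then $O(k^2\log^2(n/\eps\delta))$ bits per player suffice. Both bounds rely on withholding information: a mediator who discloses the summaries may need their size to be a tower of exponentials.
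\end{abstract}

\bigskip
\noindent \emph{Journal of Economic Literature} classification numbers: C72, D82, D83.

\newpage

\section{Introduction}

How much does a mediator need to know in order to end a disagreement? A fact-checker, a platform, or a committee chair sees only a small part of what its audience knows. Whatever it announces is combined with private knowledge that it has not seen, and a statement that closes one gap may open another. One might therefore expect that only a very well-informed mediator can produce consensus.

\citet{LL} raise this question in a model of privately informed players and a partially informed mediator who sends a public signal. They observe that consensus on the \emph{entire state} can be guaranteed for every prior only if the mediator's partition closes every informational gap between the players. They also give an example in which a noisy signal reduces disagreement somewhat more than full revelation does. This leaves open how far disagreement can be reduced by a mediator who knows little.

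We answer this question for consensus on an \emph{issue}, that is, a random variable with $k$ possible outcomes. The state space, the common prior and the partitions are arbitrary. The mediator does not observe the outcome and has no source of its own. It sees a summary of each player's information, and each summary is computed from that player's information alone. After the signal, every player forms an exact Bayesian posterior using \emph{all} of her information.

Our main theorem shows that summaries of bounded length always suffice, and it identifies that length. For agreement within $\eps$, the number of bits per player is of order $\eps^{-(k-1)}$, up to a logarithmic factor and a factor exponential in $k$. It does not depend on the size of the state space or on the correlation between the players, and it grows only logarithmically with their number. Our second theorem shows that a mediator who may look up the players' information adaptively needs exponentially less: the number of bits is quadratic in $k$ and in $\log(1/\eps)$.

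The main tool is a fictitious betting market. The mediator's signal is a forecast, which serves as a price. A player's summary lists the bet that she would place at each price, taking into account what that price would reveal to her. The mediator adds up the lists and draws a price at which the aggregate bet cannot gain on average, whatever the outcome. In an equilibrium of this market no player expects to gain, so no player's posterior is far from the price.

\heading{A product launch: motivating example.}
An engineer knows whether a prototype works, and a marketer knows whether demand is high. The two events are independent, and each has probability $\frac12$. A working prototype succeeds with probability $\frac34$ under high demand and $\frac14$ under low demand. If the prototype fails, the firm launches a fallback design, which succeeds with probability $\frac{1+v}4$ under high demand and $\frac{1-v}4$ under low demand. The parameter $v\in[-1,1]$ has mean zero, is independent of the two events, and is known only to the engineer.

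The mediator learns one bit from each player: whether the prototype works and whether demand is high. If it stays silent, each player assigns probability $\frac12$ to success after good news and $\frac14$ after bad news, so they disagree half of the time. If it discloses both bits, it makes $v$ relevant. After a failed prototype the marketer's belief is $\frac14$, while the engineer's is $\frac{1\pm v}{4}$.

Suppose instead that the mediator announces only whether \emph{both} pieces of news are good. If they are, both players believe $\frac34$. If they are not, the marketer believes $\frac14$. An engineer with a working prototype infers that demand is low, and an engineer with a failed prototype learns nothing about demand. In either case she also believes $\frac14$. Consensus is exact, although the mediator knows nothing about $v$.

In a general structure, every fact that the mediator discloses may make further facts relevant, so that disclosure keeps increasing what it needs to know. Our results show that this regress can always be stopped by a suitable garbling.

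\heading{Related literature.}
\citet{Aumann} shows that commonly known posteriors coincide, and \citet{GP} show that repeated announcements lead to agreement. \citet{Aaronson} proves that two players can agree on an event within $\eps$, with probability $1-\delta$, by exchanging $O(1/\delta\eps^2)$ bits, and that $\Omega(\log(1/\eps))$ bits may be needed. He also treats many players. \citet{CGGR} extend such protocols to vector-valued beliefs under calibration assumptions. In these protocols the number of rounds is polynomial in $1/\eps$. We study a mediator who speaks once.

\citet{BEHR} coarsen two players' observations to boundedly many cells while preserving the payoffs of short protocols. Their goal is a good common decision. Ours is agreement between players who keep their uncoarsened information. When the summaries are disclosed and the players are independent, our requirement is essentially the degree regularity of \citet{GH}, who prove a tower-type lower bound for it, following \citet{Gowers}. Proposition~\ref{prop:tower} adapts that phenomenon to our setting and serves as a benchmark.

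Our signals are multicalibrated forecasts in the sense of \citet{HKRR}, with the players' information sets as the groups. A multicalibrated predictor is ordinarily allowed to see which groups contain the realized state. Our mediator is not, and our bounds are independent of the number and complexity of the groups. We borrow two tools from the forecasting and optimization literatures. Lemma~\ref{lem:hedge} is the minimax hedging argument of calibration theory (see \citealp{FV,FH}). The cutting-plane step in Theorem~\ref{th:adaptive} solves an expected variational inequality. That this can be done with logarithmic dependence on the accuracy is due to \citet{Zhang}, and is closely related to \citet{NOR}. \citet{FP} use such inequalities for online multicalibration.

Finally, no-trade conditions characterize common priors \citep{Morris} and feasible joint posteriors \citep{Arieli}, and our market resembles a rational expectations equilibrium with random prices \citep{AS}. We use this market to bound what the mediator has to know.

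\heading{The structure of the paper.}
Section~\ref{sec:prelim} contains the model. Section~\ref{sec:main} gives a no-trade condition and the main result. Section~\ref{sec:adaptive} treats the adaptive mediator. Section~\ref{sec:ext} covers full revelation, communication protocols, and the quality of the consensus. Longer proofs are in the appendix.

\section{Preliminaries}\label{sec:prelim}

There are $n\ge2$ players and a finite state space $\Omega$ with a strictly positive common prior $\mu$. Player $i$ has a partition $\cP_i$ of $\Omega$. Let $k\ge2$, and let $\Delta\subset\R^k$ be the probability simplex with vertices $e_1,\dots,e_k$. An \emph{issue} is a map $\theta:\Omega\to\{e_1,\dots,e_k\}$.\footnote{The case $k=2$ also covers the expectation of any $[0,1]$-valued variable: add to the state an unobserved coin whose bias is that variable.} We call $(\Omega,\mu,(\cP_i)_i,\theta)$ a \emph{structure}. Throughout, $\eps,\delta\in(0,1)$, and $\log$ has base $2$.

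\subsection{Public signals and consensus}

A \emph{signaling function} $\tau$ assigns to each state a distribution $\tau(\cdot\mid\omega)$ on a finite set of signals. A mediator with partition $F$ can use $\tau$ if it is $F$-measurable. After the public signal $s$, the belief of player $i$ about the issue is
\[
q_i=\E[\theta\mid\cP_i,s]\in\Delta .
\]

\begin{definition}
A signaling function induces \emph{$(\eps,\delta)$-consensus} if
\[
\Pr\Bigl(\max_{i,j}\|q_i-q_j\|_1>\eps\Bigr)\le\delta .
\]
\end{definition}

In that case the expected disagreement of \citet{LL}, applied to beliefs about the issue, is at most $\eps+2\delta$.

\subsection{Summaries and inspections}

A mediator who knows $\theta$ can simply announce it. We consider mediators whose only access to the state is through the individual players.

\begin{definition}
A \emph{$b$-bit summary} of player $i$ is a coarsening $F_i$ of $\cP_i$ with at most $2^b$ cells. A mediator who holds summaries $F_1,\dots,F_n$ has the partition $F=F_1\vee\dots\vee F_n$, their coarsest common refinement.
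\end{definition}

\begin{definition}
In an \emph{inspection}, the mediator draws a private random seed and then obtains the answers to a sequence of questions. Each question asks whether $\omega\in Q$, where $Q$ is a union of cells of a single partition $\cP_i$, and it may depend on the seed and on earlier answers. The mediator then draws a public signal from a distribution determined by the seed and the answers. The players observe neither the seed nor the questions. The \emph{cost} is the largest number of questions ever asked about one player.
\end{definition}

Summaries and inspections may be designed with knowledge of the structure, and the design is commonly known.

\subsection{Forecasts and bets}\label{sec:bets}

We use a standard volume estimate, proved in Appendix~\ref{app:net}.

\begin{lemma}\label{lem:net}
Let $r>0$, and let $Y$ be a maximal subset of $\Delta$ whose points are at pairwise $\ell_1$-distance greater than $r$. Then every point of $\Delta$ is within $r$ of $Y$, and
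\[
(2r)^{-(k-1)}\le|Y|\le(1+4/r)^{k-1}.
\]
\end{lemma}

Set $h=\eps/4$, and fix such a set $S$ for $r=h$. A \emph{forecast} is a signaling function with signals in $S$. Its \emph{error} is
\[
L(\tau)=\sum_{i=1}^n\E\bigl[(\|q_i-s\|_1-h)_+\bigr].
\]
If $L(\tau)\le h\delta$, then by Markov's inequality all beliefs are within $2h$ of $s$ with probability at least $1-\delta$. This gives the following.

\begin{obs}\label{obs}
A forecast with $L(\tau)\le h\delta$ induces $(\eps,\delta)$-consensus.
\end{obs}

A \emph{book} $a$ specifies a bet $a_i(\omega,s)\in[-1,1]^k$ for every player, state and $s\in S$, where $a_i(\cdot,s)$ is $\cP_i$-measurable. The bet is a portfolio of claims on the outcomes, bought at prices $s$ for a fee of $h\|a_i(\omega,s)\|_\infty$. The set $\mathcal A$ of books is compact and convex. The players' total profit and its expectation are
\begin{align*}
\pi_a(\omega,s)&=\sum_{i=1}^n\bigl[\langle a_i(\omega,s),\theta(\omega)-s\rangle-h\|a_i(\omega,s)\|_\infty\bigr],\\
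U(a,\tau)&=\sum_{\omega,s}\mu(\omega)\tau(s\mid\omega)\,\pi_a(\omega,s).
\end{align*}
The function $U$ is continuous, concave in $a$, and linear in $\tau$.

\section{The no-trade condition and main result}\label{sec:main}

\subsection{The no-trade condition}

Condition the $i$-th term of $U$ on $\cP_i$ and $s$. This replaces $\theta$ by $q_i$. The best bet of norm $t\in[0,1]$ then earns $t(\|q_i-s\|_1-h)$, and bets can be chosen separately for each player, cell and signal. Hence
\begin{equation}\label{eq:dual}
L(\tau)=\max_{a\in\mathcal A}U(a,\tau).
\end{equation}

\begin{proposition}\label{prop:nt}
For every nonempty convex set $\mathcal T$ of forecasts,
\begin{equation}\label{eq:minimax}
\inf_{\tau\in\mathcal T}L(\tau)=\max_{a\in\mathcal A}\ \inf_{\tau\in\mathcal T}U(a,\tau).
\end{equation}
In particular, a mediator with an arbitrary partition $F$ has a forecast that always leaves every belief within $h$ of the signal if and only if
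\begin{equation}
\sum_{G\in F}\ \min_{s\in S}\ \sum_{\omega\in G}\mu(\omega)\pi_a(\omega,s)\le0\qquad\text{for every book }a. \tag{NT}
\end{equation}
\end{proposition}

\begin{proof}
Eq.~\eqref{eq:minimax} follows from Eq.~\eqref{eq:dual} and the minimax theorem of \citet{Sion}, which applies to a continuous concave--convex function on two convex sets, one of them compact. The $F$-measurable forecasts form a compact convex set, and the minimum of $U(a,\cdot)$ over this set is the left-hand side of (NT).
\end{proof}

Condition (NT) appears to require knowledge of the outcome. It turns out that knowledge of the aggregate bet is enough. For $T\subseteq S$, a lottery $p$ on $T$, and a list $w=(w_s)_{s\in T}$ of vectors in $\R^k$, define the mediator's \emph{exposure} by
\[
g(p,w)=\max_{z\in\Delta}\ \sum_{s\in T}p_s\bigl[\langle w_s,z-s\rangle-h\|w_s\|_\infty\bigr].
\]
Let $w^a(\omega)$ be the list of aggregate bets, $w^a_s(\omega)=\sum_ia_i(\omega,s)$. Since $\theta(\omega)\in\Delta$, the triangle inequality for the fees gives
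\begin{equation}\label{eq:exposure}
U(a,\tau)\le\sum_\omega\mu(\omega)\,g\bigl(\tau(\cdot\mid\omega),w^a(\omega)\bigr).
\end{equation}

\begin{lemma}\label{lem:hedge}
Suppose that for every $z\in\Delta$ some $s\in T$ satisfies $\langle w_s,z-s\rangle-h\|w_s\|_\infty\le\gamma$. Then some lottery $p$ on $T$ has $g(p,w)\le\gamma$. For $T=S$ the hypothesis holds with $\gamma=0$, whatever $w$ is.
\end{lemma}

\begin{proof}
The sum defining $g$ is linear in $p$ and affine in $z$, so the first claim is von Neumann's minimax theorem. For the second, choose $s$ within $h$ of $z$.
\end{proof}

\subsection{Main result: the length of the summaries}

\begin{theorem}[The information needed for consensus]\label{th:main}
There is an absolute constant $C$ such that the following hold.
\begin{enumerate}
\item[(i)] In every structure there are summaries of at most
\[
\Bigl(\frac C\eps\Bigr)^{k-1}\log\frac n{\eps\delta}
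\]
bits each, with which the mediator can induce $(\eps,\delta)$-consensus.
\item[(ii)] For every $n,k\ge2$ and $\eps\le\frac14$ there is a structure in which $(\eps,\frac14)$-consensus requires a summary of at least
\[
\frac1{50}\Bigl(\frac1{68\eps}\Bigr)^{k-1}
\]
bits for player $1$, even if the mediator knows all the information of the other players.
\end{enumerate}
\end{theorem}

The proof is in Appendices~\ref{app:upper} and~\ref{app:lower}. Proposition~\ref{prop:nt} alone does not give part (i). It produces a mixture of responses to many books, and a mediator who carries out this mixture from fixed summaries would have to know all of them. We therefore fix one stable pricing rule and find a single book that is a best reply to the prices it generates. Player $i$'s summary is her part of this book, rounded.

The construction has two further properties. The mediator uses only the \emph{sum} of the summaries, so it need not know who holds which information. Moreover, the pricing rule depends only on $k$, $\eps$ and $\delta$, so the mediator need not know the prior or the partitions. The structure enters only through the definition of the summaries.

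\section{An adaptive mediator}\label{sec:adaptive}

The lower bound in Theorem~\ref{th:main} arises because a summary must be prepared for every forecast that the other players' information might lead to. A mediator who can search does not face this problem.

\begin{theorem}\label{th:adaptive}
There is an absolute constant $C$ such that the following hold.
\begin{enumerate}
\item[(i)] In every structure, some inspection of cost at most
\[
C\,k^2\log^2\frac n{\eps\delta}
\]
induces $(\eps,\delta)$-consensus.
\item[(ii)] For all $n,k,\eps,\delta$ there is a structure in which every inspection that induces $(\eps,\delta)$-consensus costs at least $(k-1)\log\frac1{4\eps}+\log(1-\delta)$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:adaptive}. Given a book, the mediator looks up the aggregate bet at one price at a time. It keeps track of the outcome distributions under which all the bets seen so far would be profitable. Each new price removes a constant fraction of the volume of this set. Once the set is small, Lemma~\ref{lem:hedge} gives a safe lottery over the few prices examined.

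For fixed $n$ and $\delta$, the worst-case cost of an inspection is thus between the order of $k\log(1/\eps)$ and its square, whereas the worst-case length of a fixed summary is exponential in that quantity. The theorem uses the assumption that the questions are unobserved, since they depend on the other players' information.

\section{Extensions and applications}\label{sec:ext}

\subsection{Fact-checking and full revelation}

Suppose that a fact-checker must publish everything it knows. Let $\tow(0)=1$ and $\tow(m+1)=2^{\tow(m)}$.

\begin{proposition}\label{prop:tower}
Let $n=k=2$ and $\eps<10^{-5}$. There is a structure with independent partitions in which, if full revelation of $F_1\vee F_2$ induces $(\eps,\eps)$-consensus, then one of the two summaries has at least $\tow\bigl(\lfloor1/(280\sqrt\eps)\rfloor\bigr)$ cells.
\end{proposition}

The theorem of \citet{GH} concerns a single partition of the vertices of a graph, while here each player has her own. We therefore give a short direct proof in Appendix~\ref{app:tower}.

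In the same structure, a fact-checker who may garble needs only $O(\eps^{-1}\log(1/\eps))$ bits per player, by Theorem~\ref{th:main}. Measured by the information required, the advantage of garbling noted by \citet{LL} can thus exceed any fixed number of exponentials.

\subsection{Agreement in one round}

A player knows her own summary, so reporting it teaches her nothing. Theorem~\ref{th:main} therefore yields a communication protocol.

\begin{corollary}
For every common prior and every event, $n$ players can agree on its probability within $\eps$, with probability $1-\delta$, as follows. Simultaneously, each sends $O(\eps^{-1}\log(n/\eps\delta))$ bits in private to an uninformed mediator, who then broadcasts $\log(1/\eps)+O(1)$ bits. For $\delta\le\frac14$, every protocol of this form with deterministic reports needs reports of $\Omega(1/\eps)$ bits in the worst case.
\end{corollary}

By comparison, the guarantee of \citet{Aaronson} for two unmediated players uses $O(1/\delta\eps^2)$ bits and as many rounds.

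\subsection{The quality of the consensus}

Although the mediator withholds information, its forecast is almost as useful as the complete information of any one player.

\begin{proposition}
Let $\tau$ be a forecast with $L(\tau)\le h\delta$, as constructed in Theorems~\ref{th:main} and~\ref{th:adaptive}. Consider any finite decision problem with payoffs in $[0,1]$ that depend on the action and on $\theta$. An outsider who acts as if $s$ were the distribution of $\theta$ earns, in expectation, at most $\eps/2$ less than any player who uses both $\cP_i$ and $s$.
\end{proposition}

\begin{proof}
The expected payoffs of an action under $s$ and under $q_i$ differ by at most $\frac12\|q_i-s\|_1$. Conditional on $\cP_i$ and $s$, the outsider therefore loses at most $\|q_i-s\|_1$. Finally, $\E\|q_i-s\|_1\le h+L(\tau)\le\eps/2$.
\end{proof}

\section{Conclusion}

Consensus on an issue does not require a mediator who can close the informational gaps between the players. The knowledge it needs depends on the number of outcomes and the desired accuracy, and not on how much the players know. For fixed $k$, we determined the necessary length of the summaries up to a logarithmic factor. Adaptive inspection reduces the requirement exponentially, and an obligation to disclose can raise it to a tower.

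Three questions remain open here. We do not know whether the cost of inspection is linear or quadratic in $k$. We do not know whether Theorem~\ref{th:adaptive} holds for general $k$ when the players see the questions. Nor do our results settle the question of \citet{Aaronson} on how many bits two players need when there is no mediator.

\appendix

\section{Proofs}

Since $\|z-s\|_1\le2$ on $\Delta$ and $h\le1$, we have the following two estimates:
\begin{align}
|g(p,w)-g(p,w')|&\le3\max_s\|w_s-w'_s\|_\infty,\label{eq:lipg}\\
|L(\tau)-L(\tau')|&\le3n\max_\omega\|\tau(\cdot\mid\omega)-\tau'(\cdot\mid\omega)\|_1.\label{eq:lipL}
\end{align}
The second uses Eq.~\eqref{eq:dual} and $|\pi_a|\le3n$. In the lower-bound constructions, a state consists of the players' information and the outcome, and states of probability zero are deleted.

\subsection{The proof of Lemma~\ref{lem:net}}\label{app:net}

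The first claim follows from maximality. Let $d=k-1$, and let $B$ be the unit $\ell_1$-ball of the $d$-dimensional space $\{v:\sum_jv_j=0\}$. The balls $y+\frac r2B$, $y\in Y$, are disjoint and lie in a ball of radius $2+\frac r2$. This gives the upper bound.

The balls $y+rB$ cover $\Delta$, and $2B=\Delta-\Delta$. By \citet{RS}, every $d$-dimensional convex body $K$ satisfies $\vol(K-K)\le\binom{2d}d\vol(K)\le4^d\vol(K)$. Hence $\vol(\Delta)\le|Y|(2r)^d\vol(\Delta)$. \qed

\subsection{The proof of Theorem~\ref{th:main}(i)}\label{app:upper}

Let $M=|S|$, so that $2\le M\le(17/\eps)^{k-1}$. Set
\[
\lambda=\frac{h\delta}{2\ln M},\qquad \eta=\frac{\lambda(h\delta)^2}{216\,n^2}.
\]

\heading{Step 1: A stable pricing rule.}
For a list $w=(w_s)_{s\in S}$, let $p(w)$ minimize
\[
G_w(p)=g(p,w)+\lambda\sum_sp_s\ln p_s
\]
over lotteries on $S$. The function $g(\cdot,w)$ is convex, and $\sum_sp_s\ln p_s$ is $1$-strongly convex in the $\ell_1$-norm on the simplex, by Pinsker's inequality. So the minimizer is unique, and
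\begin{equation}\label{eq:strong}
G_w(p')\ge G_w(p(w))+\tfrac\lambda2\|p'-p(w)\|_1^2\qquad\text{for every lottery }p'.
\end{equation}
The entropy term lies in $[-\lambda\ln M,0]$. By Lemma~\ref{lem:hedge} the minimum of $G_w$ is at most $0$, and therefore
\begin{equation}\label{eq:safe}
g(p(w),w)\le\lambda\ln M=h\delta/2.
\end{equation}
Apply Eq.~\eqref{eq:strong} to $w$ with $p'=p(w')$, and to $w'$ with $p'=p(w)$, and add the two inequalities. The entropy terms cancel, and Eq.~\eqref{eq:lipg} gives
\begin{equation}\label{eq:holder}
\lambda\|p(w)-p(w')\|_1^2\le6\max_s\|w_s-w'_s\|_\infty .
\end{equation}

\heading{Step 2: An equilibrium book.}
For a book $a$, let $\tau_a(\cdot\mid\omega)=p(w^a(\omega))$. By Eq.~\eqref{eq:holder}, $\tau_a$ is continuous in $a$. The correspondence
\[
a\longmapsto\operatorname*{arg\,max}_{a'\in\mathcal A}U(a',\tau_a)
\]
thus has a closed graph. Its values are nonempty, and they are convex because $U$ is concave in the book. By Kakutani's theorem it has a fixed point $a^*$. Eqs.~\eqref{eq:dual}, \eqref{eq:exposure} and~\eqref{eq:safe} give
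\[
L(\tau_{a^*})=U(a^*,\tau_{a^*})\le h\delta/2 .
\]

\heading{Step 3: Rounding.}
Round every coordinate of $a^*$ toward zero to a multiple of $\eta/n$, and call the resulting book $\hat a$. Every aggregate bet changes by at most $\eta$ in the sup norm. By Eqs.~\eqref{eq:lipL} and~\eqref{eq:holder},
\[
L(\tau_{\hat a})\le\frac{h\delta}2+3n\sqrt{\frac{6\eta}\lambda}=h\delta .
\]
By Observation~\ref{obs}, $\tau_{\hat a}$ induces $(\eps,\delta)$-consensus.

Let $F_i$ be the partition generated by $\omega\mapsto(\hat a_i(\omega,s))_{s\in S}$. It coarsens $\cP_i$, and $\tau_{\hat a}$ is measurable with respect to $F_1\vee\dots\vee F_n$. The list has $Mk$ coordinates, each taking at most $1+2n/\eta$ values, and $n/\eta=432\,n^3\ln M/(h\delta)^3$. Hence
\[
\log|F_i|=O\Bigl(k\,(17/\eps)^{k-1}\log\frac{nk}{\eps\delta}\Bigr).
\]
The factors $k$ and $\log k$ can be absorbed into $C^{k-1}$. \qed

\subsection{The proof of Theorem~\ref{th:main}(ii)}\label{app:lower}

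Take $Y$ as in Lemma~\ref{lem:net} with $r=34\eps$, so that $|Y|\ge(68\eps)^{-(k-1)}$. Player $2$ knows a uniform $y\in Y$. Player $1$ knows an independent uniform table $x\in\{1,2\}^Y$. Any other players are uninformed. Given $(x,y)$, the outcome has distribution
\[
(1-4\eps)\,y+4\eps\,e_{x(y)}.
\]
Suppose that the mediator knows $y$ and the cell $A$ of a $b$-bit summary of $x$, and that it induces $(\eps,\frac14)$-consensus. Define
\[
\beta_A(y)=\bigl|\Pr(x(y)=1\mid A)-\tfrac12\bigr|\qquad\text{for each fixed }y\in Y.
\]

Condition on $(A,s)$. Since the signal depends only on $(A,y)$, the table $x$ is uniform on $A$ and independent of $y$. Let $\nu$ be the conditional distribution of $y$, and let $\bar y$ be its mean. Then
\[
q_1=(1-4\eps)\,\bar y+4\eps\sum_{y'\in Y}\nu(y')\,e_{x(y')},
\]
and $q_2$ is a function of $y$. We have $\|q_1-\bar y\|_1\le8\eps$ and $\|q_2-y\|_1\le8\eps$. So the event $E=\{\|q_1-q_2\|_1\le\eps\}$ requires $\|y-\bar y\|_1\le17\eps$. At most one point $y^*\in Y$ satisfies this. If there is none, or if $\nu(y^*)<\frac23$, then $\Pr(E\mid A,s)\le\frac23$.

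Suppose that $\nu(y^*)\ge\frac23$. Two tables in $A$ that differ at $y^*$ give values of $q_1$ at distance at least
\[
8\eps\,(2\nu(y^*)-1)\ge\tfrac83\eps>2\eps .
\]
They cannot both be within $\eps$ of the value of $q_2$ at $y^*$. So $E$ is possible for at most one value of $x(y^*)$, and $\Pr(E\mid A,s)\le\nu(y^*)\bigl(\frac12+\beta_A(y^*)\bigr)$.

In all cases $\Pr(E\mid A,s)\le\frac23+\E[\beta_A(y)\mid A,s]$. Since $\Pr(E)\ge\frac34$, it follows that $\E[\beta_A(y)]\ge\frac1{12}$. Unconditionally, $y$ is uniform and independent of $A$. Writing $H$ for entropy in bits, subadditivity and Pinsker's inequality give
\[
b\ \ge\ |Y|-H(x\mid A)\ \ge\ \sum_{y'\in Y}\bigl(1-H(x(y')\mid A)\bigr)\ \ge\ \frac{2|Y|}{\ln2}\,\E[\beta_A(y)^2]\ \ge\ \frac{|Y|}{50}.
\]
\qed

\subsection{The proof of Theorem~\ref{th:adaptive}}\label{app:adaptive}

\heading{Part (i).}
Set
\[
\rho=\frac{h\delta}{8n},\qquad\eta=\frac{h\delta}{12},\qquad m=\bigl\lceil3(k-1)\ln(1/\rho)\bigr\rceil,\qquad b=mk\bigl\lceil\log(1+2n/\eta)\bigr\rceil .
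\]
Then $b=O(k^2\log^2(n/\eps\delta))$. Let $\mathcal T$ be the set of forecasts generated by inspections of cost at most $b$. It is convex, because the seed can select among inspections. By Eq.~\eqref{eq:minimax} and Observation~\ref{obs}, it suffices to find, for each book $a$, some $\tau\in\mathcal T$ with $U(a,\tau)\le h\delta/2$.

Fix $a$, and write $w=w^a(\omega)$. To \emph{read} a price $s\in S$ is to learn all coordinates of all bets $a_i(\omega,s)$, rounded toward zero to multiples of $\eta/n$. This takes at most $b/m$ questions per player. The sum $\hat w_s$ of the rounded bets satisfies $\|\hat w_s\|_\infty\le n$ and $\|\hat w_s-w_s\|_\infty\le\eta$.

Start with $K_1=\Delta$. For $t=1,\dots,m$, let $z_t$ be the centroid of $K_t$, choose $s_t\in S$ within $h$ of $z_t$, and read $s_t$. If all coordinates of $\hat w_{s_t}$ are equal, stop. Otherwise set
\[
K_{t+1}=\{z\in K_t:\langle\hat w_{s_t},z-z_t\rangle\ge0\}.
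\]
Let $T$ be the set of prices read. We claim that for every $z\in\Delta$, some $s\in T$ satisfies
\begin{equation}\label{eq:claim}
\langle\hat w_s,z-s\rangle-h\|\hat w_s\|_\infty\le2\rho n .
\end{equation}

If the stopping rule was triggered at step $t$, then $\langle\hat w_{s_t},z-s_t\rangle=0$ and the claim holds. Otherwise we use the theorem of \citet{Grunbaum}: a hyperplane through the centroid of a convex body leaves at least a fraction $1/e$ of its volume on each side. In the affine hull of $\Delta$, every $K_t$ is therefore a convex body, and
\[
\vol(K_{m+1})\le(1-1/e)^m\vol(\Delta)<\rho^{k-1}\vol(\Delta).
\]
The right-hand side is the volume of $(1-\rho)z+\rho\Delta\subseteq\Delta$. This set must then contain a point $z'\notin K_{m+1}$. We have $\|z-z'\|_1\le2\rho$, and $\langle\hat w_{s_t},z'-z_t\rangle<0$ for some $t$. Hence
\[
\langle\hat w_{s_t},z-s_t\rangle
\le\langle\hat w_{s_t},z-z'\rangle+\langle\hat w_{s_t},z_t-s_t\rangle
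\le2\rho n+h\|\hat w_{s_t}\|_\infty ,
\]
which proves Eq.~\eqref{eq:claim}.

By Lemma~\ref{lem:hedge} there is a lottery $p$ on $T$, determined by the answers, with $g(p,\hat w)\le2\rho n$. The mediator draws its signal from $p$. By Eq.~\eqref{eq:lipg}, in every state
\[
g(p,w)\le2\rho n+3\eta=h\delta/2 .
\]
Eq.~\eqref{eq:exposure} now gives $U(a,\tau)\le h\delta/2$.

\heading{Part (ii).}
Take $Y$ as in Lemma~\ref{lem:net} with $r=2\eps$. Player $1$ knows a uniform $y\in Y$, the outcome has distribution $y$, and the other players are uninformed. Then $q_1=y$, while $q_2$ is a function of the signal. Under $(\eps,\delta)$-consensus, the point of $Y$ nearest to $q_2$ equals $y$ with probability at least $1-\delta$.

Given the seed, an inspection of cost $b$ has at most $2^b$ possible answer sequences. Each leads to one distribution over guesses of $y$, and so contributes at most $1/|Y|$ to the probability of a correct guess. Thus $1-\delta\le2^b/|Y|\le2^b(4\eps)^{k-1}$. \qed

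\subsection{The proof of Proposition~\ref{prop:tower}}\label{app:tower}

\heading{Step 1: The structure.}
Let $m=\lfloor1/(280\sqrt\eps)\rfloor\ge1$ and $Z_0=\{1,\dots,100\}$. Suppose that $Z_{j-1}$ has $2\ell$ elements. Choose a maximal set $W\subseteq\{-1,1\}^\ell$ that is closed under negation and whose distinct elements differ in at least $\ell/4$ coordinates. By maximality, every word differs from some element of $W$ in fewer than $\ell/4$ coordinates. Hoeffding's inequality then gives $|W|\ge e^{\ell/8}$.

Let $Z_j=\{(v,-v):v\in W\}$, viewed as a set of functions from $Z_{j-1}$ to $\{-1,1\}$. It has an even number of elements, and:
\begin{enumerate}
\item[(a)] each $z\in Z_j$ has mean zero over $Z_{j-1}$;
\item[(b)] for each $t\in Z_{j-1}$, the value $z(t)$ has mean zero over $z\in Z_j$;
\item[(c)] distinct elements of $Z_j$ differ on at least a quarter of $Z_{j-1}$.
\end{enumerate}
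Since $|Z_j|\ge e^{|Z_{j-1}|/16}$, and $e^{u/16}\ge32\cdot2^{u/32}\ge100$ for $u\ge100$, induction gives $|Z_m|\ge32\tow(m)$.

Let $z_0,\dots,z_m$ be independent, with $z_j$ uniform on $Z_j$. Player $1$ knows the tuple $x$ of odd-indexed variables, and player $2$ knows the tuple $y$ of even-indexed variables. The first outcome has probability $\varphi(x,y)/101$, where
\[
\varphi(x,y)=z_0+\frac1{4m}\sum_{j=1}^mz_j(z_{j-1}).
\]

\heading{Step 2: Resampling.}
Let $A$ and $B$ be the revealed cells of $x$ and $y$, and write $r_1(x)=\E[\varphi\mid x,B]$ and $r_2(y)=\E[\varphi\mid A,y]$. Under $(\eps,\eps)$-consensus, $\frac2{101}\E|r_1(x)-r_2(y)|\le3\eps$.

Draw $x'$ from $A$ and $y'$ from $B$, so that $x,x',y,y'$ are independent given $(A,B)$. Unconditionally, the pairs $(x,x')$ and $(y,y')$ are independent. By the triangle inequality,
\begin{equation}\label{eq:resample}
\E|r_1(x)-r_1(x')|\le303\eps,\qquad\E|r_2(y)-r_2(y')|\le303\eps .
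\end{equation}
Let $z_j'$ denote the resampled variables, and let $d_j=\Pr(z_j\ne z_j')$. Let $E_j$ be the event that $j$ is the first index, among those known to the owner of $z_j$, at which the two draws differ. Let $D_j$ be the absolute difference in Eq.~\eqref{eq:resample} for that owner. We claim that
\begin{equation}\label{eq:level}
\E[D_0\mathbf 1_{E_0}]\ge\tfrac12\Pr(E_0),\qquad
\E[D_j\mathbf 1_{E_j}]\ge\Bigl(\frac1{8m}-d_{j-1}\Bigr)\Pr(E_j)\quad(j\ge1).
\end{equation}
The first inequality holds because $|\varphi-z_0|\le\frac14$.

For the second, take $j$ odd. The even case is the same with the players exchanged, since $z_0=z_0'$ on $E_j$. Fix $(x,x')\in E_j$, and let $\sigma=(z_j-z_j')/2$, a function on $Z_{j-1}$ with values in $\{-1,0,1\}$. Put $\Phi(y)=\varphi(x,y)-\varphi(x',y)$, so that $|\Phi|\le\frac12$.

In $\Phi$, the terms of index below $j$ cancel, and the term of index $j$ equals $\sigma(z_{j-1})/(2m)$. By (a) and (b), every later term is a mean-zero function of a single coordinate of $y$ of index above $j$. It is therefore uncorrelated with $\sigma(z_{j-1})$. By (c),
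\[
\E[\sigma(z_{j-1})\Phi(y)]=\frac{\E[\sigma(z_{j-1})^2]}{2m}\ge\frac1{8m}.
\]
Replacing $\sigma(z_{j-1})$ by $\sigma(z'_{j-1})$ changes the left-hand side by at most $d_{j-1}$. Since $\E[\Phi(y)\mid y']=r_1(x)-r_1(x')$, we obtain, still for fixed $(x,x')$,
\[
\E|r_1(x)-r_1(x')|\ge\E[\sigma(z'_{j-1})\Phi(y)]\ge\frac1{8m}-d_{j-1}.
\]
Averaging over $E_j$ proves Eq.~\eqref{eq:level}.

\heading{Step 3: Induction.}
We show that $d_j\le1/(16m)$ for $j=0,\dots,m$. Suppose that this holds at all smaller indices. Then Eq.~\eqref{eq:level} gives $\Pr(E_i)\le16m\,\E[D_i\mathbf 1_{E_i}]$ for all $i\le j$. The events $E_i$ with $i\le j$ and $i\equiv j\pmod2$ are disjoint and cover $\{z_j\ne z_j'\}$, and $D_i=D_j$ for these $i$. By Eq.~\eqref{eq:resample} and the choice of $m$,
\[
d_j\le16m\cdot303\eps\le\frac1{16m}.
\]

In particular, $\Pr(z_m=z_m')\ge\frac12$. Let $F_i$ be the summary of the owner of $z_m$. Then
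\[
\Pr(z_m=z_m')\le\sum_{G\in F_i}\max_{z\in Z_m}\Pr(G,\ z_m=z)\le\frac{|F_i|}{|Z_m|},
\]
so $|F_i|\ge|Z_m|/2\ge\tow(m)$. \qed

\end{document}
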